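# Tuning-free ADMM and three-operator splitting: matching the best fixed penalty matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of ADMM, Douglas–Rachford splitting and Davis–Yin splitting depends on a scalar or matrix penalty whose best value is unknown. We give a parameter-free method that competes with the best fixed penalty for the problem at hand.

Suppose some penalty matrix on $m$ blocks, within a factor $R$ of the identity, halves the distance to a unique fixed point every $N$ iterations. Then our method reduces the residual by a factor $\varepsilon$ in $\tilde O(N(\log(1/\varepsilon)+m))$ iterations, hiding only logarithms of $m$, $R$ and $N$. The operators accessed through resolvents are arbitrary maximal monotone operators. For scalar penalties, and for matrix penalties in the smooth strongly convex setting, the leading term is within an absolute constant of the tuned one.

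## 1. Introduction

Consider the inclusion
$$0\in Ax+Bx+Cx,$$
where $A,B$ are maximal monotone and $C$ is cocoercive. Davis–Yin splitting [2] solves it. For $C=0$ this is Douglas–Rachford splitting, and ADMM is Douglas–Rachford splitting applied to a dual problem [3].

These methods need a stepsize, also called the penalty or metric. Choosing it is a long-standing problem. As Lorenz and Tran-Dinh put it, "a general rule to choose the stepsize seems to be missing" [8]. We ask whether a method that knows no problem constants can be provably about as fast as the best fixed penalty.

### Best previous results

- **Offline tuning.** Suppose $A=\nabla f$, with $f$ $\mu$-strongly convex and $L$-smooth, and $C=0$. Giselsson and Boyd [4] obtain the tight complexity $O(\sqrt{L/\mu}\log(1/\varepsilon))$ and choose the metric to minimize $L/\mu$. This requires curvature information in advance, as do the optimal penalties for quadratic programs in [5].
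- **Adaptive rules.** Residual balancing and related rules [6–8] are widely used. Their analyses, and the framework of [9], prove convergence when the penalty changes are summable. They do not compare the rate with the tuned rate.
- **Online scalar penalties.** Xiao and Razaviyayn [10] prove $O(\sqrt k)$ regret against the best scalar penalty, for surrogate losses on the realized trajectory. Their rate for the squared residual is $O(k^{-1/2})$, assuming bounded iterates.
- **Online matrices.** Zhang, Gao and Udell [11] learn a matrix applied to the fixed-point residual, rather than the penalty inside the resolvents. They require a twice differentiable smooth term. Zaupa and Johansson [12] prove local superlinear convergence for a per-constraint penalty rule on box-constrained problems, assuming the active set has been identified.
- **Gradient descent.** Kunstner et al. [13] match the best diagonal preconditioner in dimension $d$ within a factor $\sqrt{2d}$, using cutting planes. Gao et al. [14] match it asymptotically by online learning. Both rely on a smooth objective, which a monotone inclusion lacks.

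### What is new

To my knowledge, Theorem 1 below is the first guarantee that matches the linear rate of the best fixed penalty for general monotone splitting, even for scalar penalties. Its main part covers diagonal and full matrices, with a learning cost logarithmic in the initial mis-scaling.

### Origin of the ideas

The starting point is the approach of Chen, Kuruzov and Scutari [1] to decentralized optimization. They write Davis–Yin splitting in primal–dual variables whose solutions do not depend on the stepsize. They then backtrack on an observable inequality and show that only finitely many stepsize decreases occur. Related variables appear in [8, 15]. We turn this into a backtracking scheme for matrices that also detects when a stepsize is too *small*.

Other borrowed ideas are:

- backtracking viewed as a cutting-plane method [13];
- primal and dual movement as a tuning signal [17];
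- inexact proximal point steps [18];
- the trace–determinant analysis of quasi-Newton methods [19];
- sharing the best point among copies of a method [20].

## 2. Setting and results

Let $\mathcal H=\mathcal H_1\times\dots\times\mathcal H_m$ be a product of real Hilbert spaces. Partition $\{1,\dots,m\}$ into groups, with $\mathcal H_i=\mathcal H_j$ inside each group. Let $\mathcal S$ be the set of symmetric positive definite $m\times m$ matrices that are block diagonal for this partition. They act by $(\Gamma x)_i=\sum_j\Gamma_{ij}x_j$.

Thus $m=1$ gives scalar penalties, singleton groups give one penalty per block, and a single group gives full matrices. Write $\|x\|_\Gamma^2=\langle x,\Gamma x\rangle$.

A **step** is one evaluation of $C$, one of $(I+\Gamma A)^{-1}$ and one of $(I+\Gamma'B)^{-1}$, with $\Gamma,\Gamma'\in\mathcal S$. For ADMM, a step consists of the two usual subproblems. The Davis–Yin map is
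$$T_\Gamma z=z-x+(I+\Gamma B)^{-1}(2x-z-\Gamma Cx),\qquad x=(I+\Gamma A)^{-1}z .$$

Call $\Gamma$ **admissible** if $\langle Cx-Cx',x-x'\rangle\ge\frac12\|Cx-Cx'\|_\Gamma^2$ for all $x,x'$. This is the classical stepsize condition, and it is vacuous when $C=0$.

A **state** is a tuple $\sigma=(x,a,y,s)$ with $a\in Ax$ and $s\in By$. Its primal–dual point and its residual are
$$w=(x,s),\qquad \rho=(p,d)=(y-x,\ a+Cx+s).$$
Let $W^*$ be the set of points $w$ of states with $\rho=0$, and assume $W^*\neq\emptyset$. The fixed points of $T_\Gamma$ are exactly the vectors $x+\Gamma a$ of such states, so they correspond bijectively to $W^*$.

For a pair $u=(u_1,u_2)\in\mathcal H^2$, put
$$[u]_\Gamma^2=\|u_1\|_{\Gamma^{-1}}^2+\|u_2\|_\Gamma^2 .$$

**Definition.** Let $\Gamma_*\in\mathcal S$, $\kappa\ge1$ and $\delta\in(0,\infty]$. The error bound $\mathrm{EB}(\Gamma_*,\kappa,\delta)$ holds if $\Gamma_*$ is admissible and every state with $\|\rho\|\le\delta$ satisfies
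$$\inf_{w^*\in W^*}[w-w^*]_{\Gamma_*}\le\kappa\,[\rho]_{\Gamma_*}.$$

For a comparator $\Gamma_*$ we always write
$$R=\max\{\|\Gamma_*\|,\|\Gamma_*^{-1}\|\},\qquad \Lambda=\ln(40mR).$$

**Theorem 1.** There is a deterministic algorithm, taking only $\mathcal S$ and an initial state, with the following guarantees. Let $r_0$ be the initial residual norm, let $0<\varepsilon<r_0$, and put $\ell=\log_2(r_0/\varepsilon)$. The number of steps needed to find a state with $\|\rho\|\le\varepsilon$ obeys all the bounds below, for all comparators simultaneously. The $O$-constants are absolute.

**(a) Matrix penalties, general operators.** If $\mathrm{EB}(\Gamma_*,\kappa,\infty)$ holds and $W^*$ is a single point, the bound is
$$O\big(\kappa\Lambda\,(\ell+m\Lambda\log^2(2\kappa))\big).$$

**(b) The Giselsson–Boyd setting.** Let $C=0$ and $A=\nabla f$, where $f$ is $\mu$-strongly convex and $L$-smooth in the norm $\|\cdot\|_D$ for some $D\in\mathcal S$. With $\kappa=\sqrt{L/\mu}$ and $\Gamma_*=(\sqrt{\mu L}\,D)^{-1}$, the bound is
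$$O\big(\kappa\,(\ell+m\Lambda\log^2(2\kappa))\big).$$

**(c) Arbitrary solution sets.** If $\mathrm{EB}(\Gamma_*,\kappa,\infty)$ holds and $\Gamma_*$ is a multiple of $I$, the bound is
$$O\big(\kappa\,(\ell+\log^3(2R)\log^2(2\kappa))\big).$$
For general $\Gamma_*$, it is $O(\kappa\ell)$ plus a term depending only on $\mathcal S$, $\Gamma_*$ and $\kappa$.

**(d) Local version.** Take any baseline method that reaches residual $r$ in $t_0(r)\ge1$ steps. The algorithm can be interleaved with it so that it always needs $O(t_0(\varepsilon))$ steps. Then (a) and (c) also hold for finite $\delta$, with an extra term $O(t_0(\delta e^{-4\Lambda}))$.

The error bound follows from linear convergence of the tuned method, as the next proposition shows. The comparison is therefore with the actual halving time of a fixed penalty on the given problem. Distances below are measured in $\|\cdot\|_{\Gamma_*^{-1}}$.

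**Proposition 2.** Let $\Gamma_*$ be admissible and $T=T_{\Gamma_*}$. Let $F=I+\theta(T-I)$ be nonexpansive, with $0<\theta\le2$. Fix $N\ge1$ and $\eta\in(0,\infty]$. Suppose that every $z_0$ within distance $\eta$ of $\operatorname{Fix}T$ starts a sequence with
$$z_{k+1}\in\operatorname{conv}\{z_j,Fz_j:j\le k\},\qquad \operatorname{dist}(z_N,\operatorname{Fix}T)\le\tfrac12\operatorname{dist}(z_0,\operatorname{Fix}T).$$
Then $\mathrm{EB}\big(\Gamma_*,\,17N,\,\eta/(64N^2\sqrt R)\big)$ holds.

This covers plain, relaxed, averaged and Halpern iterations, with or without restarts.

**Example.** On $\mathbb R^2$, take $A=\operatorname{diag}(1/R,R)$, $B=0\times N_{\{0\}}$ and $C=0$, where $N_{\{0\}}$ is the normal cone of $\{0\}$. For $\Gamma=\operatorname{diag}(\gamma_1,\gamma_2)$,
$$T_\Gamma=\operatorname{diag}\Big(\frac1{1+\gamma_1/R},\ \frac{\gamma_2R}{1+\gamma_2R}\Big).$$
Every scalar penalty leaves an eigenvalue at least $R/(R+1)$, so it needs $\Omega(R)$ steps per halving. With diagonal penalties, Theorem 1(b) gives $O(\ell+\log(2R))$ steps in total.

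**Idea of the proof.** The error bound is not a convex condition on $\Gamma$. When the solution is unique, however, its square is linear in the pair $(\Gamma^{-1},\Gamma)$. We therefore learn two independent matrices, one for each half of the norm, and run the splitting with a geometric mean of them.

With this choice, an exact proximal step makes displacement and residual proportional in the learned norm. Each such step then either halves the residual or exhibits a violated linear inequality. A determinant argument bounds the number of violations by $O(m\Lambda)$.

## 3. The inner iteration

Fix $\Gamma\in\mathcal S$, $\lambda\ge0$ and a **center** state $\bar\sigma=(\bar x,\bar a,\bar y,\bar s)$. Put $z_0=\bar x+\Gamma\bar a$. For $k=0,1,\dots$, compute a state $\sigma_k$ by
$$
\begin{aligned}
&x_k+\lambda(x_k-\bar x)+\Gamma a_k=z_k, && a_k\in Ax_k,\\
&y_k+\lambda\Gamma(s_k-\bar s)+\Gamma s_k=2x_k-z_k-\Gamma c_k, && s_k\in By_k,\quad c_k=Cx_k,\\
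&e_k=x_k-y_k-\lambda\Gamma(s_k-\bar s), && z_{k+1}=z_k-e_k .
\end{aligned}\tag{1}
$$
Each iteration is one step, using the matrices $\Gamma/(1+\lambda)$ and $(1+\lambda)\Gamma$. For $\lambda=0$ it is $z_{k+1}=T_\Gamma z_k$.

Define
$$Ju=(\Gamma u_2,\Gamma^{-1}u_1),\qquad \xi_k=(-e_k,\Gamma^{-1}e_k).$$
From (1), $e_k=\lambda(x_k-\bar x)+\Gamma d_k$. Hence
$$\rho_k=\xi_k-\lambda J(w_k-\bar w).\tag{2}$$

For $k\ge1$, let $\Delta$ denote the value at $k$ minus the value at $k-1$. The **forward test** at $k$ is
$$\|\Delta c\|_\Gamma^2\le\langle\Delta c,\Delta x\rangle .$$

**Lemma 3.**

1. $\|e_0\|_{\Gamma^{-1}}\le[\bar\rho]_\Gamma$.
2. If the forward test holds at $k$, then $\|e_k\|^2_{\Gamma^{-1}}\le\|e_{k-1}\|^2_{\Gamma^{-1}}-2\langle\Delta x,\Delta a\rangle$.
3. Let $\lambda=1/K$ and $q=1-1/(K+2)$. If the forward test holds at $1,\dots,k$, then $[\xi_k]_\Gamma^2\le2q^k[\bar\rho]_\Gamma^2$.
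4. For every $k$ and every $w^*\in W^*$,
$$[\rho_k]_\Gamma^2\le[\bar\rho]_\Gamma^2+[\xi_k]_\Gamma^2,\qquad [\rho_k]_\Gamma\le\lambda[\bar w-w^*]_\Gamma+[\xi_k]_\Gamma .$$
5. If $\Gamma$ is admissible, then $T_\Gamma$ is nonexpansive in $\|\cdot\|_{\Gamma^{-1}}$.

*Proof.* Multiply $x,y,z,e,p$ by $\Gamma^{-1/2}$ and $a,s,c,d$ by $\Gamma^{1/2}$. This preserves monotonicity and reduces everything to $\Gamma=I$. We use the fact
$$\langle v-u,u'-v\rangle\ge0\ \Longrightarrow\ \|v\|^2\le\|u\|^2+\|u'\|^2.\tag{3}$$
Indeed, $v$ lies in the ball with diameter $[u,u']$, so $\|v\|\le\frac12\|u+u'\|+\frac12\|u-u'\|$. Now square and apply the parallelogram law.

*Part 1.* We have $x_0=\bar x$ and $a_0=\bar a$. Therefore
$$e_0-\bar d=s_0-\bar s,\qquad -\bar p-e_0=y_0-\bar y+\lambda(s_0-\bar s).$$
These vectors have nonnegative inner product because $B$ is monotone. Apply (3).

*Parts 2, 3 and 5.* For the differences generated by any two inputs $z$, (1) gives
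$$\Delta z-\Delta x=\Delta a+\lambda\Delta x,\quad \Delta x-\Delta e=\Delta y+\lambda\Delta s,\quad \Delta e=\Delta z-\Delta x+\Delta c+\Delta s.$$
Consequently
$$
\begin{aligned}
\langle\Delta e,\Delta z-\Delta e+\Delta c\rangle
&=\langle\Delta x,\Delta e-\Delta s\rangle+\langle\Delta s,\Delta x-\Delta e\rangle\\
&\ge\langle\Delta x,\Delta a+\Delta c\rangle+\lambda\|\Delta w\|^2 .
\end{aligned}
$$
Using $2\langle\Delta e,\Delta c\rangle\le\|\Delta e\|^2+\|\Delta c\|^2$, we obtain
$$\|\Delta z\|^2-\|\Delta z-\Delta e\|^2\ge2\langle\Delta x,\Delta a\rangle+2\lambda\|\Delta w\|^2+2\langle\Delta x,\Delta c\rangle-\|\Delta c\|^2.\tag{4}$$
With $\lambda=0$, this proves part 5.

For consecutive iterates, $\Delta z=-e_{k-1}$ and $\Delta z-\Delta e=-e_k$. The forward test turns (4) into
$$\|e_{k-1}\|^2-\|e_k\|^2\ge2\langle\Delta x,\Delta a\rangle+2\lambda\|\Delta w\|^2+\|\Delta c\|^2,$$
which proves part 2.

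Also $e_k=\Delta s-\Delta x+\Delta c$. For $\lambda=1/K$, Cauchy–Schwarz gives
$$\|e_k\|^2\le(K+1)\big(2\lambda\|\Delta w\|^2+\|\Delta c\|^2\big).$$
So $\|e_k\|^2\le q\|e_{k-1}\|^2$. Part 3 follows from part 1 and $\|\xi_k\|^2=2\|e_k\|^2$.

*Part 4.* Any two states satisfy
$$\langle\rho-\rho',J(w-w')\rangle=\langle a+Cx-a'-Cx',x-x'\rangle+\langle y-y',s-s'\rangle\ge0.$$
Apply this to $\sigma_k$ and $\bar\sigma$, multiply by $\lambda$, and use (2). We get $\langle\rho_k-\bar\rho,\xi_k-\rho_k\rangle\ge0$, and (3) gives the first bound.

Applied to $\sigma_k$ and a solution state, the same argument gives $\langle\rho_k,\xi_k-\rho_k+\lambda J(\bar w-w^*)\rangle\ge0$. This yields the second bound. ∎

*Proof of Proposition 2.* Normalize to $\Gamma_*=I$ as above, and put $\nu=4N$. Since $\|Fz_j-z_0\|\le\|z_j-z_0\|+\|Fz_0-z_0\|$, induction gives $\|z_k-z_0\|\le2k\|z_0-Tz_0\|$. The halving hypothesis then implies
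$$\operatorname{dist}(z,\operatorname{Fix}T)\le\nu\|z-Tz\|\tag{5}$$
whenever the left side is at most $\eta$.

We claim that (5) also holds whenever $\beta:=\|z-Tz\|\le\eta/(4\nu^2)$. Suppose that such a $z$ has distance $h>\eta$ from the closed convex set $\operatorname{Fix}T$. Let $z^*$ be its projection, $t=\eta/h$ and $z'=(1-t)z^*+tz$. Then $z'$ has distance $\eta$ from $\operatorname{Fix}T$.

Nonexpansiveness gives $\|Tz'-z^*\|\le th$ and $\|Tz'-z\|\le(1-t)h+\beta$. Hence
$$\|Tz'-z'\|^2=(1-t)\|Tz'-z^*\|^2+t\|Tz'-z\|^2-t(1-t)h^2\le2\eta\beta+\beta^2<\eta^2/\nu^2.$$
This contradicts (5) at $z'$ and proves the claim.

Now take a state whose original residual norm is at most $\eta/(64N^2\sqrt R)$. Its normalized residual satisfies $\|\rho\|\le\eta/(4\nu^2)$. For $z=x+a$, Lemma 3(1) gives $\|z-Tz\|\le\|\rho\|$, so (5) applies.

Let $x^*+a^*$ be the nearest fixed point. Monotonicity of $A$ gives $\|x-x^*\|^2+\|a-a^*\|^2\le\nu^2\|\rho\|^2$. Admissibility makes $C$ 2-Lipschitz, and $s-s^*=d-(a-a^*)-(Cx-Cx^*)$. Therefore
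$$\|w-w^*\|\le3\|x-x^*\|+\|a-a^*\|+\|d\|\le(4\nu+1)\|\rho\|\le17N\|\rho\|.\qquad∎$$

## 4. Learning the penalty

The learner keeps $Z=\operatorname{diag}(X,Y)$ with $X,Y\in\mathcal S$, starting from $Z=I$. It uses the norm and penalty
$$|u|_Z^2=\|u_1\|_{X^{-1}}^2+\|u_2\|_{Y^{-1}}^2,\qquad \Gamma(Z)=Y^{-1/2}(Y^{1/2}XY^{1/2})^{1/2}Y^{-1/2}\in\mathcal S .$$
This penalty is the matrix geometric mean $X\#Y^{-1}$. The geometric mean is monotone in each argument, and $(aM)\#(bM')=\sqrt{ab}\,(M\#M')$ for $a,b>0$ [21, Ch. 4].

Write $\Gamma=\Gamma(Z)$. Since $\Gamma Y\Gamma=X$, we have the key identity
$$|Ju|_Z=|u|_Z.\tag{6}$$

Moreover, if $I\preceq Z\preceq\zeta I$, then
$$\zeta^{-1}\|u\|^2\le|u|_Z^2\le\|u\|^2,\qquad \zeta^{-1}[u]_\Gamma^2\le|u|_Z^2\le[u]_\Gamma^2.\tag{7}$$
For the second pair of inequalities, put $\Sigma=\Gamma^{-1/2}X\Gamma^{-1/2}=\Gamma^{1/2}Y\Gamma^{1/2}$. Then
$$|u|_Z^2=\|\Gamma^{-1/2}u_1\|^2_{\Sigma^{-1}}+\|\Gamma^{1/2}u_2\|^2_{\Sigma^{-1}}.$$
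The matrix $\Sigma^2$ is similar to $XY$, whose eigenvalues lie in $[1,\zeta^2]$. So $I\preceq\Sigma\preceq\zeta I$, which gives (7).

For $x\in\mathcal H$, let $G(x)_{ij}=\langle x_i,x_j\rangle$ if $i,j$ are in the same group, and $0$ otherwise. Then $G(x)\succeq0$, and $\|x\|_M^2=\operatorname{tr}(MG(x))$ for $M\in\mathcal S$. For pairs, put $G(u)=\operatorname{diag}(G(u_1),G(u_2))$.

A **cut** at $Z$ is a triple $(u;v,v')$ of pairs with
$$u\ne0,\qquad |v|_Z^2+|v'|_Z^2\le\tfrac14|u|_Z^2 .$$
It is **valid** for $\Gamma_\circ\in\mathcal S$ if $[u]_{\Gamma_\circ}^2\le[v]_{\Gamma_\circ}^2+[v']_{\Gamma_\circ}^2$. On receiving a cut, the learner updates
$$Z^+=Z+I+\frac{G(u)-G(v)-G(v')}{|u|_Z^2}.\tag{8}$$

**Lemma 4.** Every update satisfies
$$Z^+\succeq I,\qquad \tfrac34Z\preceq Z^+\preceq3Z,\qquad \tfrac12\Gamma(Z)\preceq\Gamma(Z^+)\preceq2\Gamma(Z).$$
Suppose the first $n$ cuts are valid for one $\Gamma_\circ$ with $\|\Gamma_\circ^{\pm1}\|\le4R$. Then $n+1\le10m\Lambda$, and the resulting matrix satisfies $Z\preceq\zeta I$, where $\zeta:=e^{3\Lambda}$.

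*Proof.* Write $Z^+=Z+I+U-V$, where $U=G(u)/|u|_Z^2$ and $V\succeq0$. Then $\operatorname{tr}(Z^{-1}U)=1$ and $\operatorname{tr}(Z^{-1}V)\le\frac14$. So $U\preceq Z$ and $V\preceq Z/4$. By induction this gives the first two claims, and the properties of the geometric mean give the third.

For $M\succeq0$ we have $\det(I+M)\ge1+\operatorname{tr}M$. If also $M\preceq I$, then $\det(I-M)\ge1-\operatorname{tr}M$. Therefore
$$\det Z^+\ge\det(Z-V)\,\big(1+\operatorname{tr}((Z-V)^{-1}U)\big)\ge\tfrac34\cdot2\det Z .$$

Let $P=\operatorname{diag}(\Gamma_\circ^{-1},\Gamma_\circ)$, so that $\det P=1$ and $\operatorname{tr}P\le8mR$. Validity means $\operatorname{tr}(PU)\le\operatorname{tr}(PV)$. After $n$ valid cuts, therefore, $\operatorname{tr}(PZ)\le8mR(n+1)$. The AM–GM inequality for the $2m$ positive eigenvalues of $PZ$ gives
$$(3/2)^n\le\det(PZ)\le\big(4R(n+1)\big)^{2m}.$$
Using $2/\ln(3/2)<5$ and $\ln t\le t-1$, we get
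$$n\le5m\Lambda+5m\ln\frac{n+1}{10m}\le5m\Lambda+\frac{n+1}2-5m .$$
Thus $n+1\le10m\Lambda$. Finally, $\|Z\|\le4R\operatorname{tr}(PZ)\le320m^2R^2\Lambda\le e^{3\Lambda}$. ∎

**Lemma 5.** For $u\ne0$, the triple $(u;\frac12Ju,0)$ is a cut. It is valid for $\Gamma_\circ$ if $[u]_\Gamma^2\ge2[u]_{\Gamma_\circ}^2$.

*Proof.* The first claim follows from (6). For the second, Cauchy–Schwarz gives
$$2[u]_{\Gamma_\circ}^2\le[u]_\Gamma^2=\langle u_1,\Gamma^{-1}u_1\rangle+\langle u_2,\Gamma u_2\rangle\le[u]_{\Gamma_\circ}[Ju]_{\Gamma_\circ}.\qquad∎$$

## 5. Three routines

Each routine starts from an input state with residual norm $r$. It runs in *epochs*, each a fresh run of (1), and its first center is the input. The routines are well defined for every problem and every $K>0$.

Call a routine **$(H,E)$-good below $\bar r$** if, for every input with $r\le\bar r$ and every $t$, it has seen within $t$ steps a state with
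$$\|\rho\|\le2^{E-t/H}r.$$
The input itself counts as seen.

We will use the following observation. If $\Gamma_*/4\preceq\Gamma\preceq\Gamma_*$, then $[\cdot]_\Gamma$ and $[\cdot]_{\Gamma_*}$ agree within a factor 2. Hence
$$\mathrm{EB}(\Gamma_*,\kappa,\delta)\ \Longrightarrow\ \mathrm{EB}(\Gamma,4\kappa,\delta).\tag{9}$$

### 5.1 General operators

**Routine Learn$(K)$.** Start with $Z=I$. In each epoch, run (1) with $\Gamma=\Gamma(Z)$ and $\lambda=1/K$. End the epoch at the first $k$ where one of the following holds, checking them in order.

- **(T1)** $k\ge1$ and the forward test fails. Apply the cut $(u;\frac12Ju,0)$ with $u=(0,\Delta c)$.
- **(T2)** $|\rho_k|_Z\le\frac12|\bar\rho|_Z$. Make $\sigma_k$ the center.
- **(T3)** $|w_k-\bar w|_Z^2\ge\frac{K^2}{25}\big(|\rho_k|_Z^2+|\bar\rho|_Z^2\big)$. Apply the cut $\big(w_k-\bar w;\ \frac K{10}\rho_k,\ \frac K{10}\bar\rho\big)$.

After a cut, keep the center unless $|\bar\rho|_Z>r$ for the new $Z$. In that case, reset the center to the input.

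**Proposition 6.** Assume $\mathrm{EB}(\Gamma_*,\kappa,\delta)$, $W^*=\{w^*\}$ and $K\ge57\kappa$. Then Learn$(K)$ is $(5K\Lambda,\,23m\Lambda)$-good below $\delta e^{-4\Lambda}$.

*Proof.* Since $Z\succeq I$, the reset rule maintains $|\bar\rho|_Z\le r$.

*All cuts are valid for $\Gamma_\circ=\Gamma_*/4$.* Suppose this holds for the cuts so far. By Lemma 4, (7) holds with $\zeta=e^{3\Lambda}$.

At a (T1) cut, admissibility gives
$$\|\Delta c\|_\Gamma^2>\langle\Delta c,\Delta x\rangle\ge\tfrac12\|\Delta c\|_{\Gamma_*}^2=2\|\Delta c\|_{\Gamma_\circ}^2 ,$$
so Lemma 5 applies.

At a (T3) cut, all forward tests of the epoch have passed. Lemma 3(3,4) and (7) give
$$\|\bar\rho\|^2\le\zeta r^2,\qquad \|\rho_k\|^2\le\zeta[\rho_k]_\Gamma^2\le3\zeta[\bar\rho]_\Gamma^2\le3\zeta^2r^2.$$
Both residual norms are therefore at most $\delta$. By (9) and the triangle inequality through $w^*$,
$$[w_k-\bar w]_{\Gamma_\circ}^2\le32\kappa^2\big([\rho_k]_{\Gamma_\circ}^2+[\bar\rho]_{\Gamma_\circ}^2\big).$$
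The cut is valid because $32\kappa^2\le K^2/100$.

*Epochs are short.* Suppose the epoch has not ended by index $k$. Since (T2) and (T3) fail,
$$\lambda|w_k-\bar w|_Z<|\rho_k|_Z/\sqrt5<\tfrac12|\rho_k|_Z.$$
By (2) and (6), $|\xi_k|_Z>\frac12|\rho_k|_Z>\frac14|\bar\rho|_Z$.

On the other hand, Lemma 3(3) and (7) give $|\xi_k|_Z^2\le2\zeta q^k|\bar\rho|_Z^2$. Hence
$$k<(K+2)\ln(32\zeta)\le4(K+2)\Lambda .$$
An epoch thus takes at most $4(K+2)\Lambda+2\le H:=5K\Lambda$ steps.

*Progress.* After $t$ steps, at least $t/H-1$ epochs are complete. By Lemma 4, the number $n$ ending in a cut satisfies $n+1\le10m\Lambda$. A cut multiplies $|\bar\rho|_Z$ by at most $\sqrt{4/3}<2$, and a reset only decreases it. Every other epoch halves it. Using (7),
$$\|\bar\rho\|\le\sqrt\zeta\;2^{\,2n+1-t/H}\,r\le2^{\,23m\Lambda-t/H}\,r.\qquad∎$$

### 5.2 The smooth strongly convex case

**Routine Secant$(K)$.** Start with $Z=I$. In each epoch, run (1) with $\Gamma=\Gamma(Z)$ and $\lambda=0$. Stop at the first $k\ge1$ where $u=(\Delta x,\Delta a)$ satisfies
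$$[u]_\Gamma^2>K\langle\Delta x,\Delta a\rangle .$$
Apply the cut $(u;\frac12Ju,0)$ and make $\sigma_k$ the center.

**Proposition 7.** In the setting of Theorem 1(b), if $K\ge4\kappa$, then Secant$(K)$ is $(2K,\,23m\Lambda)$-good for all inputs.

*Proof.* The standard inequality for smooth strongly convex functions [22, Thm. 2.1.12], in the $D$-inner product, reads
$$(\mu+L)\langle\Delta x,\Delta a\rangle\ge\mu L\|\Delta x\|_D^2+\|\Delta a\|_{D^{-1}}^2=\sqrt{\mu L}\,[u]_{\Gamma_*}^2 .$$
So $[u]_{\Gamma_*}^2\le2\kappa\langle\Delta x,\Delta a\rangle$. By Lemma 5, every cut is valid for $\Gamma_*$. By Lemma 4, their number $n$ satisfies $n+1\le10m\Lambda$.

Track $\phi=[\rho]_\Gamma^2$ for the latest state and the current penalty. Initially $\phi=r^2$. By (2), $[\rho_k]_\Gamma^2=2\|e_k\|^2_{\Gamma^{-1}}$. The forward test always holds because $C=0$. There are three kinds of step.

- A step with $k=0$ at most doubles $\phi$, by Lemma 3(1).
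- A step ending in a cut at most doubles $\phi$, by Lemma 3(2) and Lemma 4.
- At any other step, $e_{k-1}=-\Delta x-\Gamma\Delta a$ gives
$$2\langle\Delta x,\Delta a\rangle\ge\tfrac2K[u]_\Gamma^2\ge\tfrac1K\|e_{k-1}\|_{\Gamma^{-1}}^2.$$
By Lemma 3(2), $\phi$ is multiplied by at most $1-1/K\le2^{-1/K}$.

At most $2n+1$ steps are of the first two kinds. So after $t$ steps, $\phi\le2^{4n+2-t/K}r^2$. By (7), $\|\rho\|^2\le\zeta\phi$, and the claim follows. ∎

### 5.3 A fixed penalty

**Routine Fixed$(\Gamma,K)$.** In each epoch, run (1) with $\lambda=1/K$ until $[\rho_k]_\Gamma\le\frac12[\bar\rho]_\Gamma$. Then make $\sigma_k$ the center.

**Proposition 8.** Assume $\mathrm{EB}(\Gamma_*,\kappa,\delta)$, $\Gamma_*/4\preceq\Gamma\preceq\Gamma_*/2$ and $K\ge16\kappa$. Then Fixed$(\Gamma,K)$ is $(5K,\,\log_2(8R))$-good below $\delta e^{-4\Lambda}$.

*Proof.* The forward test always holds, because $\Gamma_*$ is admissible and $\Gamma\preceq\Gamma_*/2$. Since $\|\Gamma^{\pm1}\|\le4R$, the center after $j$ epochs satisfies $\|\bar\rho\|\le4R\,2^{-j}r\le\delta$. By (9) and Lemma 3(3,4),
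$$[\rho_k]_\Gamma\le\big(\tfrac14+\sqrt{2q^k}\big)[\bar\rho]_\Gamma .$$
So an epoch takes at most $(K+2)\ln32+2\le5K$ steps. After $t$ steps, $j\ge t/(5K)-1$. ∎

## 6. Removing the last parameter

Running all values of $K$ side by side would multiply the leading term by a logarithm. A greedy schedule avoids this.

Take countably many routines, with weights $\omega>0$ summing to at most 1. Keep an **incumbent**, the state with the smallest $\|\rho\|$ seen so far. In round $b=0,1,\dots$, give each routine the run length $\tau=\lfloor\omega2^b\rfloor$.

The finitely many routines with $\tau\ge1$ are *active*, and each starts the round with score $+\infty$. Skip the round if none is active. Otherwise repeat the following until the round has used at least $2^{b+1}$ steps.

1. Choose an active routine with the highest score.
2. Run it afresh from the incumbent for $\tau$ steps.
3. Set its score to $\tau^{-1}\log_2(r_{\rm old}/r_{\rm new})$, using the incumbent's residual norms before and after the run.

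**Lemma 9.** Suppose a routine of weight $\omega$ is $(H,E)$-good for all inputs, with $H,E\ge1$. Then the schedule reaches residual $\varepsilon$ within $12M$ steps, where $M=\max\{3HE/\omega,\ 2H\ell\}$.

*Proof.* Consider the first round with $2^b\ge M$. The good routine has $\tau\ge2HE$, so its score is always at least $1/H-E/\tau\ge1/(2H)$.

A routine that scores below $1/(2H)$ is therefore never chosen again in this round. Such runs use at most $\sum\tau\le2^b$ steps in total. The other runs use at least $2^b$ steps, so they reduce $\log_2\|\rho\|$ by at least $2^b/(2H)\ge\ell$.

Each round $b'$ uses at most $3\cdot2^{b'}$ steps. The total is at most $6\cdot2^b\le12M$. ∎

*Proof of Theorem 1.* Let $\Gamma^{(1)},\Gamma^{(2)},\dots$ enumerate the rational matrices in $\mathcal S$. For integers $j,h\ge1$ and $i\in\mathbb Z$, use the following weights, whose sum is less than 1.

| Routine | Weight |
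|---|---|
| Learn$(2^j)$ | $1/(8j^2)$ |
| Secant$(2^j)$ | $1/(8j^2)$ |
| Fixed$(2^iI,2^j)$ | $1/(16j^2(1+\lvert i\rvert)^2)$ |
| Fixed$(\Gamma^{(h)},2^j)$ | $1/(16j^2h^2)$ |

For the analysis, choose $j$ with $57\kappa\le2^j<114\kappa$. Then $j=O(\log(2\kappa))$. Parts (a) and (b) follow from Lemma 9 and Propositions 6 and 7.

For (c), use Proposition 8. If $\Gamma_*$ is scalar, some $2^iI$ with $|i|\le\log_2(4R)$ lies between $\Gamma_*/4$ and $\Gamma_*/2$. In general, some $\Gamma^{(h)}$ does.

For (d), advance the baseline's own run by $2^b$ steps before round $b$, and let its states compete for the incumbent. This gives the bound $O(t_0(\varepsilon))$. Once $2^b\ge t_0(\delta e^{-4\Lambda})$, the incumbent is below the threshold in Propositions 6 and 8. The proof of Lemma 9 then applies with $t_0(\delta e^{-4\Lambda})$ added to the maximum defining $M$, and with $16$ in place of $12$. ∎

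## 7. Scope and limits

**The primal weight of PDHG.** The lifting used in [1] transfers the result to the primal–dual hybrid gradient method. Consider $\min_x f(x)+g(\Phi x)$, with $f,g$ proper, closed and convex, scaled so that $\|\Phi\|\le1$. Put $\Psi=(I-\Phi\Phi^*)^{1/2}$, and take
$$A=\partial f\times N_{\{0\}},\qquad B=\partial\big(g\circ[\Phi\ \ \Psi]\big).$$
Douglas–Rachford splitting with stepsize $\gamma$ on this pair is PDHG with primal step $\gamma$ and dual step $1/\gamma$ [16]. Theorem 1(c,d) with $m=1$ therefore competes with the best fixed ratio of primal to dual steps. Solvers such as PDLP [17] adjust this ratio heuristically.

**Uniqueness.** Part (a) assumes a unique primal–dual solution. Without it, finding a good block penalty is intractable even for linear problems.

**Proposition 10.** Let $C=0$, let $A,B$ be maximal monotone linear relations, and allow one penalty per block. Given an integer $Q\ge4$ in binary, it is NP-hard to distinguish the following cases:

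- some $T_\Gamma$ contracts the distance to its fixed set by a factor $1/2$;
- every $T_\Gamma$ has contraction factor at least $1/(1+3/Q)$.

*Proof.* Monotone 3-SAT, in which each clause has only positive or only negative literals, is NP-complete [23, LO2]. For each clause $\alpha$, take a separate copy of $\mathbb R^\alpha$, with coordinate $i$ assigned to block $i$. Let $v$ be its all-ones vector.

- For a positive clause, take $A=vv^\top/Q$ and $B=0$. Then $T_\Gamma=(I+\Gamma vv^\top/Q)^{-1}$.
- For a negative clause, take $A=(vv^\top/Q)^{-1}$, the set-valued inverse, and $B=N_{\{0\}}$. Then $T_\Gamma=(I+vv^\top\Gamma^{-1}/Q)^{-1}$.

Both maps are self-adjoint in the $\Gamma^{-1}$-inner product. Each has exactly one eigenvalue different from 1, namely $(1+\sum_{i\in\alpha}\gamma_i^{\pm1}/Q)^{-1}$, where the sign is that of the clause.

If the formula is satisfiable, set $\gamma_i=Q$ for true variables and $\gamma_i=1/Q$ for false ones. All these eigenvalues are then at most $1/2$.

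Otherwise, given any $\Gamma$, declare $i$ true when $\gamma_i\ge1$. Some clause is violated, and its sum is at most 3. ∎

This proposition concerns finding the penalty. It is not a lower bound for solving the inclusion.

**What is not claimed.**

- I do not know whether the factor $\Lambda$ in the leading term of (a) can be removed while keeping the additive term polynomial. The matrix case of (c) removes it only by exhaustive search.
- With a merely local error bound, the time to enter the local regime is that of the baseline.
- The bounds count exact resolvent evaluations. A change of penalty may require a new matrix factorization. Under the hypotheses of Propositions 6 and 7, a run of Learn or Secant makes fewer than $10m\Lambda$ such changes.
- The constants have not been optimized, and no numerical performance is claimed.
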